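\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Spin-Statistics Theorem for Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider unitary irreps of the Poincar\'e group extended by the tensorial charges of superstring/M-theory superalgebras, in any dimension $d\ge4$. For maximally supersymmetric branes the little algebra is known not to distinguish bosons from fermions. We give a necessary and sufficient condition for this to happen on an arbitrary orbit. It holds whenever the number of broken supersymmetries is odd. We then determine the statistics of all irreps, massive or massless, BPS or not, including those of continuous spin. For branes of finite multiplicity, locality in the space-time with tensorial coordinates forces the statistics to be the value of the element $-1$ of the little group, and forces the presence of a conjugate brane. Neither finite-component fields nor the Bisognano--Wichmann property are assumed. Conversely, every irrep has a free quantization with this statistics.
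\end{abstract}

\section{Introduction}

When all brane charges are included, the anticommutator of real supercharges is an arbitrary symmetric matrix of commuting generators,
\begin{equation}
\{Q_a,Q_b\}=Z_{ab}. \label{alg}
\end{equation}
For M-theory, the expansion of $Z$ in gamma matrices gives $P_\mu$, $Z_{\mu\nu}$ and $Z_{\mu\nu\lambda\rho\sigma}$. For $N=1$, $d=4$ it gives $P_\mu$ and $Z_{\mu\nu}$. Together with the Lorentz generators, the $Z_{ab}$ generate the generalized Poincar\'e group. By a \emph{brane} we mean a unitary irrep of this group with $Z\neq0$ and $Z\ge0$, as (\ref{alg}) requires. It is specified by a Lorentz orbit of matrices $Z$ and an irrep of the little group.

For particles, the non-zero supercharges are spinors of the little group, and spin tells bosons from fermions. Mkrtchyan \cite{M} observed that for $Z$ of rank one (preons \cite{BAIL}) the non-zero supercharge is neutral under the little algebra. Both members of a supermultiplet then carry the same representation of that algebra. He posed the problem of finding the little groups of all physical orbits and assigning a statistics to their representations. Little groups were later computed for preons in $d\le11$ \cite{MM1}, and for massless and rank-two orbits at $N=1$, $d=10$, where more multiplets of this kind were found \cite{MM2}. Both papers leave the statistics open. Vasiliev \cite{V} analyzed it for the free scalar and spinor fields of rank one.

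The general spin-statistics theorems do not settle the problem. Wightman's theorem needs finite-component fields. The theorem of Guido and Longo \cite{GL} assumes that modular groups act geometrically, as in the Bisognano--Wichmann property; see \cite{MNO} for this approach on general Lie groups. That property has been derived for scalar particles \cite{Mor} and for massless particles of integer helicity at $d=4$ \cite{DM}. The theorems of Buchholz and Epstein \cite{BE} and of Mund \cite{Mund} concern massive particles with finitely many spin states at a given mass. A brane, however, is in general an infinite tower of particles of one mass, and for such towers the connection between spin and statistics can fail \cite{Str}.

Our results hold for any $d\ge4$ and any number of supersymmetries.
\begin{enumerate}
\item The phenomenon of \cite{M} occurs in all finite-spin supermultiplets over an orbit exactly when the non-zero supercharges have a zero weight. In particular, it occurs for every odd rank (Theorem \ref{t1}).
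\item In a theory which is local in the generalized space-time, a brane of finite multiplicity, induced from a representation $\sigma$ of the little group, has statistics $\sigma(-1)$. It is accompanied by its antibrane (Theorem \ref{t2}). This is the main result.
\item Every brane occurs in such a theory (Theorem \ref{t3}).
\end{enumerate}

\section{N=1, d=4: Preon and Membrane}

Two examples show what has to be proved. For a preon $Z=\lambda\lambda^T$, with $\lambda\in\mathbb R^4$. The stabilizer of $\lambda$ is the translation group $T_2$, but that of $Z$ is $\mathbb Z_2\times T_2$, since $\lambda$ may change sign \cite{MM1}. The simplest supermultiplet is $L^2(\mathbb R^4)$ with $Q_a=\lambda_a/\sqrt2$. Its two members are the even and the odd functions of $\lambda$ \cite{BLS}. Both are induced from the trivial representation of the little algebra. But the rotation by $2\pi$, an element of the connected group $SL(2,\mathbb C)$, acts on them as $+1$ and $-1$. So they are inequivalent representations of the generalized Poincar\'e group, contrary to the conclusion drawn in \cite{M,MM2}. This sign is the natural candidate for the statistics.

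Ordinary locality does not force that choice. Take the BPS membrane with helicity $s$ under its little group $U(1)$. Under the ordinary Poincar\'e group it has a single mass, and the spins $|s|,|s|+1,\dots$ occur once each. A unitary principal series representation $R$ of $SL(2,\mathbb C)$ with lowest spin $|s|$ has the same $SU(2)$ content. Hence the membrane is equivalent, under the ordinary Poincar\'e group, to a scalar particle tensored with $R$. As in \cite{Str}, a charged scalar field with an index in $R$ quantizes it as a boson, locally in Minkowski space, even for $s=1/2$. Any proof must therefore use the translations generated by the brane charges.

\section{Little Groups and Neutral Supercharges}

Let $S$ be the real space of supercharges. In a suitable basis the matrices $\alpha_i=\gamma^0\gamma^i$, $i=1,\dots,d-1$, are real and symmetric, with $\{\alpha_i,\alpha_j\}=2\delta_{ij}$. The connected group $G=Spin(1,d-1)$ has Lie algebra $\fg$ spanned by the $\alpha_i$ and the $\alpha_i\alpha_j$, $i\ne j$. We do not include $R$-symmetry in $G$. The rotation by $2\pi$ is the matrix $-1$. The charges transform as $g\cdot Z=gZg^T$, and up to normalization $P^0=\tr Z$, $P^i=\tr\alpha_iZ$. Let $S_\pm$ be the eigenspaces of $\alpha_1$.

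\begin{proposition}\label{p1}
Let $Z\ge0$, $Z\ne0$. Either $P$ is timelike and the little group $H$ is a compact group $K\subset Spin(d-1)$, or $P$ is null and $H=K\ltimes T$ with $K\subset Spin(d-2)$ compact and $T=\mathbb R^{d-2}$. In both cases $-1\in K$. The non-zero supercharges transform as $L=\operatorname{im}Z$, on which $T$ acts trivially.
\end{proposition}

\begin{proof}
We have $\tr Z>0$ and $\tr Z(1-e^i\alpha_i)\ge0$ for every unit vector $e$. So $P$ is timelike or null, and $H$ lies in its stabilizer. In the null case take $P^0=P^1$. Then $\tr Z(1-\alpha_1)=0$, and positivity gives $L\subset S_+$. The stabilizer of $P$ is $Spin(d-2)\ltimes T$, where $T$ is generated by the $\alpha_j(1-\alpha_1)$, $j\ge2$. These annihilate $S_+$, so $T\subset H$. Finally, $v^aQ_a$ is represented by zero exactly when $Zv=0$, and $v\mapsto Zv$ identifies $S/\ker Z$ with $L$ equivariantly.
\end{proof}

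In particular, the $T$-invariant orbits studied in \cite{MM2} are all the physical massless orbits of that algebra.

In an irrep $\sigma$ of $K\ltimes T$, the spectrum of $T$ is the $K$-orbit of a vector $k\in\mathbb R^{d-2}$. The irrep is induced from a finite-dimensional representation of the stabilizer $H_k$ of $k$. We speak of finite spin if $k=0$ and of continuous spin otherwise. For massive orbits we put $k=0$, $H_k=H$.

A supermultiplet is induced from a graded space carrying a unitary representation of $H$ and a covariant action of the Clifford algebra of $L$, generated by odd Hermitian operators $Q(v)$ \cite{CCTV}. Let $K^0$ be the identity component of $K$. Weights refer to a maximal torus of $K^0$.

\begin{theorem}\label{t1}
(i) The even and odd halves of every finite-spin supermultiplet over the orbit of $Z$ are equivalent representations of the little algebra if and only if $L$ has a zero weight. This is so whenever the rank of $Z$ is odd.

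(ii) If $-1\in K^0$, the representation of the little algebra determines $\sigma(-1)$. Otherwise each irrep of $K^0$ occurs in irreps of $K$ with both values of $\sigma(-1)$.
\end{theorem}

\begin{proof}
(i) If $v\ne0$ has weight zero, $Q(v)$ is odd, invertible and commutes with the torus. The two halves then have the same character on $K^0$, so they are equivalent. Non-zero weights of the real space $L$ come in pairs $\pm w$, so odd rank implies a zero weight.

If there is no zero weight, let $Q(v)=(v\wedge{}+\iota_v)/\sqrt2$ act on the complexified exterior algebra of $L$. The difference of the even and odd characters is $\prod_w(1-e^{iw})$, which is not identically zero. The same is then true for some irreducible constituent.

(ii) The first assertion is clear. If $-1\notin K^0$, extend the given irrep to $K^0\times\{\pm1\}$ with either sign and induce to $K$.
\end{proof}

A central element of $K^0$ lies in the maximal torus, so $-1\in K^0$ excludes zero weights. Thus there are three possible types of orbits: (A) $-1\in K^0$; (B) $L$ has a zero weight; (C) neither.

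\subsection*{N=1, d=4}

In the rest frame $Z$ is given by a mass $m$ and two 3-vectors ${\bf u},{\bf v}$. Its eigenvalues are $m\pm({\bf u}^2+{\bf v}^2\pm2|{\bf u}\times{\bf v}|)^{1/2}$ \cite{GGHT}, and $K$ is the stabilizer of both vectors. In the massless case $Z$ is a symmetric matrix on the plane $S_+$, which $Spin(2)$ rotates faithfully. This gives the complete list:
\begin{center}
\begin{tabular}{llcc}
orbit & little group & rank & type\\ \hline
massive, ${\bf u}={\bf v}=0$ & $SU(2)$ & 4 & A\\
massive, ${\bf u},{\bf v}$ span a line & $U(1)$ & 2, 4 & A\\
massive, ${\bf u},{\bf v}$ span a plane & $\mathbb Z_2$ & 3, 4 & B\\
massless, equal eigenvalues on $S_+$ & $U(1)\ltimes T_2$ & 2 & A\\
massless, distinct eigenvalues on $S_+$ & $\mathbb Z_2\times T_2$ & 1, 2 & B
\end{tabular}
\end{center}
Neutral supercharges thus occur at every rank.

\subsection*{N=1, d=11}

Symmetric matrices are spanned by the products of $0,1,4,5,8$ or $9$ distinct $\alpha_i$. In the rest frame, therefore,
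\begin{equation}
Z=m+Z^{(4)}+Z^{(5)}+Z^{(8)}+Z^{(9)}, \label{forms}
\end{equation}
where $Z^{(p)}$ is a $p$-form on $\mathbb R^{10}$. By duality, $Z^{(8)}$ is an element of $so(10)$. Let $\mathbb R^5$ be the standard Cartan subalgebra.

\begin{proposition}
Up to conjugation, the Cartan subalgebras of massive little algebras are exactly the subspaces of $\mathbb R^5$ defined by equations $\sum c_ia_i=0$ with $c_i\in\{0,\pm1\}$. Each of them is the whole little algebra of a BPS orbit. There are orbits of type C.
\end{proposition}

\begin{proof}
Conjugate the Cartan subalgebra into $\mathbb R^5$. It is then the common kernel of the weights occurring in $Z$, and these lie in $\{0,\pm1\}^5$. Conversely, take $Z^{(8)}$ regular in $\mathbb R^5$, which forces $H$ into the maximal torus. Every $c\in\{0,\pm1\}^5$ is a weight of the 4-forms or of the 5-forms, so any set of equations can be imposed through $Z^{(4)}+Z^{(5)}$. Choose $m$ so that the lowest eigenvalue of $Z$ is zero.

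For type C take the linearly independent spinor weights $w_0=\frac12(1,1,1,1,-1)$ and $w_j=w_0-\beta_j$. Here $\beta_1,\dots,\beta_4$ are the vectors $e_p+e_q-e_5$ with $pq=12,13,14,23$. Let $v_j\in S\otimes\mathbb C$ be the unit weight vectors, and put
\[
Z=\sum_{j=0}^4m_jv_jv_j^\dagger+\delta\sum_{j=1}^4(v_0v_j^\dagger+v_jv_0^\dagger)+\text{c.c.}
\]
For $m_j>0$ and small $\delta\ne0$ this is non-negative, of rank 10. Its weights are $0$ and $\pm\beta_j$, so $P^i=0$ and $Z^{(8)}\in\mathbb R^5$. The matrix $I=\alpha_1\cdots\alpha_{10}$ acts on $v_j$ as $\pm i$. Computing $\tr ZIY$ for $Y\in\mathbb R^5$ gives $Z^{(8)}\propto\sum\pm m_jw_j$, which is regular for generic $m_j$.

Hence the little algebra is the common kernel of the $\beta_j$, the line through $(1,1,1,1,2)$. The weights of this generator on $L$ are $\pm1$. It annihilates the spinor of weight $\frac12(1,1,1,-1,-1)$, so $-1\notin K^0$.
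\end{proof}

On this $22/32$ BPS orbit all non-zero supercharges have integer, non-zero helicity.

\section{Statistics of Branes}

The generalized space-time is the space of real symmetric matrices $X$, with $g\cdot X=(g^T)^{-1}Xg^{-1}$. Translations are represented by $U(X)=e^{i\tr ZX}$. Minkowski space is the subspace $X=x^0-x^i\alpha_i$. Put
\[
b=\tfrac12\alpha_1,\qquad \Lambda(t)=e^{tb},\qquad \theta=\alpha_1,\qquad r=\alpha_1\alpha_2 .
\]
Here $r$ is a rotation by $\pi$, the matrix $\theta$ normalizes $G$, and
\begin{equation}
\Lambda(i\pi)=i\theta,\qquad r^{-1}\Lambda(t)r=\Lambda(-t),\qquad \theta r\theta=r^{-1}=-r. \label{rel}
\end{equation}
Let $X_\pm$ be the diagonal blocks of $X$ on $S_\pm$. The boost $\Lambda(t)$ multiplies them by $e^{\mp t}$ and leaves the off-diagonal block unchanged. Define the wedge
\[
W=\{X:\ X_+<0,\ X_->0\}.
\]
It meets Minkowski space in $x^1>|x^0|$, and $r\cdot W=-W$. Wedges of this kind, in a vector space with a cone, were studied in \cite{NOO}. We shall use that
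\begin{equation}
\operatorname{Im}\Lambda(t)\cdot X\ge0\quad(X\in W,\ 0\le\operatorname{Im}t\le\pi),\qquad
jX:=\Lambda(i\pi)\cdot X=-\theta X\theta. \label{tube}
\end{equation}

We regard the Lorentz transforms of $W$ as the spacelike separations. By the next statement, these are exactly the directions in which no wave packet of any brane has a stationary phase. It motivates the definition and is not needed later.

\begin{proposition}
$X$ lies in $G\cdot W$ if and only if there is no $Z\ge0$, $Z\ne0$, for which $\tr (g\cdot Z)X$ is stationary at $g=1$.
\end{proposition}

\begin{proof}
Stationarity means that $Z$ is orthogonal to the subspace $\fg\cdot X$. By the separation theorem, no such $Z$ exists exactly when $Y\cdot X=-Y^TX-XY>0$ for some $Y\in\fg$. For $X\in W$ one can take $Y=b$.

Conversely, let $Y\cdot X>0$. Then $Y$ has no purely imaginary or zero eigenvalue, since an eigenvector $v$ would give $v^\dagger(Y\cdot X)v=0$. So $Y$ is conjugate to $ab+\rho$ with $a>0$, $\rho\in so(d-2)$. In that frame $\mp aX_\pm+[\rho,X_\pm]>0$. Evaluating on eigenvectors of $X_\pm$ gives $X\in W$.
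\end{proof}

Let $U$ be a unitary representation of the generalized Poincar\'e group on a separable Hilbert space, with $Z\ge0$. Scalar products are antilinear in the first argument.

\medskip\noindent
{\bf Definition.} $U$ \emph{admits statistics} $\ve=\pm1$ if there is a closed real subspace $\cR$ such that:
\begin{itemize}
\item[(a)] $U(\Lambda(t))\cR=\cR$ for real $t$, and $U(X)\cR\subset\cR$ for $X\in W$;
\item[(b)] $\langle\xi,\eta\rangle=\ve\langle\eta,\xi\rangle$ for $\xi\in U(r)\cR$, $\eta\in\cR$;
\item[(c)] for some neighbourhood $\cN$ of $1$ in $G$, the complex span of $\bigcap_{g\in\cN}U(g)\cR$ is dense.
\end{itemize}

These are consequences of the usual axioms, for free or interacting theories. Take for $U$ the representation on all Bose ($\ve=1$) or all Fermi ($\ve=-1$) states. Take for $\cR$ the closure of the vectors $A\Omega$, where $\Omega$ is the vacuum and $A$ is a Hermitian Bose, respectively Fermi, operator localized in $W$. Then (a) is covariance, and (b) is the vacuum expectation value of $AB=\ve BA$ for opposite wedges. Condition (c) holds if the vacuum is cyclic for some bounded region or narrow cone well inside $W$. It is called regularity in \cite{MN}.

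Define the conjugate representation on the complex conjugate Hilbert space by
\begin{equation}
U^c(g)=\overline{U(\theta g\theta)},\qquad U^c(X)=\overline{U(jX)}. \label{conj}
\end{equation}
If $U$ is a brane with charges $Z$, then $U^c$ is a brane with charges $\theta Z\theta\ge0$, which we call the antibrane. For an orbit $O$, let $U_O$ be the subrepresentation of $U$ on the spectral subspace $Z\in O$.

\begin{theorem}\label{t2}
Let $U$ admit statistics $\ve$. Let $O\neq\{0\}$ be an orbit such that $U_O$ and $U_{\theta O\theta}$ are finite, possibly empty, sums of irreps. Then
\[
U_O(-1)=\ve,\qquad U_{\theta O\theta}\cong(U_O)^c .
\]
\end{theorem}

The idea of continuing one-particle wave functions in the boost parameter is that of \cite{BE,Mund}, and Step 1 below is a variant of Borchers' theorem \cite{Bor}. Our way of continuing, by a linear differential equation on $G$, does not depend on the geometry of the orbit. This is why it covers all branes.

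\begin{proof}
Fix $Z_0\in O$, with little group $H$. By Proposition \ref{p1}, $H$ is unimodular, so $O$ has an invariant measure. By the imprimitivity theorem, $U_O$ is induced from a representation $\sigma$ of $H$. It acts on functions of $x\in G$, square integrable over $G/H$:
\begin{equation}
\begin{gathered}
\psi(xh)=\sigma(h)^{-1}\psi(x),\qquad (U(g)\psi)(x)=\psi(g^{-1}x),\\
(U(X)\psi)(x)=e^{i\tr (x\cdot Z_0)X}\psi(x).
\end{gathered}\label{ind}
\end{equation}
Likewise $(U^c)_O$ is induced from some $\tilde\sigma$. We must show that $\sigma\cong\tilde\sigma$ and $\sigma(-1)=\ve$.

For a vector $\eta$, let $\eta(x)$ be the wave function of its component in $U_O$, and $\tilde\eta(x)$ that of the component of $\bar\eta$ in $(U^c)_O$. Put $\eta(t,x)=\eta(\Lambda(-t)x)$, and similarly for $\tilde\eta$. Write $\fg=\fg_{-1}+\fg_0+\fg_1$, where $\operatorname{Ad}\Lambda(t)=e^{lt}$ on $\fg_l$. Let $\partial_Yf(x)=\frac{d}{du}f(e^{-uY}x)|_{u=0}$. For $Y\in\fg_l$ we have $\theta Y\theta=(-1)^lY$. So for a $G$-smooth vector $\eta$, with $Y\eta=dU(Y)\eta$,
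\begin{equation}
(Y\eta)(t,x)=e^{lt}\partial_Y\eta(t,x),\qquad
\widetilde{Y\eta}(t,x)=(-1)^le^{lt}\partial_Y\tilde\eta(t,x). \label{der}
\end{equation}

By Sobolev's lemma, the wave functions of a smooth vector are smooth, and $|\eta(1)|$ is bounded by finitely many norms $\|Y_1\cdots Y_p\eta\|$. Applying this to $U(x^{-1})\eta$ bounds $|\eta(x)|$ by a polynomial in $\|\operatorname{Ad}x\|$. Thus $\eta(t,x)$, $\tilde\eta(t,x)$ and all their derivatives grow at most exponentially in $t$, locally uniformly in $x$.

Take $\cN$ open and symmetric. Let $\cD$ be the real span of the vectors $U(\Lambda(s))U(f)\eta_0$. Here $s$ is real, $\eta_0$ lies in the intersection in (c), $f\in C_c^\infty(\cN)$ is real, and $U(f)=\int f(g)U(g)dg$. Then $\cD\subset\cR$. Both $\cD$ and $\cD'=U(r)\cD$ consist of smooth vectors and are invariant under $\fg$ and the $\Lambda(s)$. Below, $\xi\in\cD'$ and $\eta\in\cD$.

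\medskip\noindent
\emph{Step 1. Locality on a single orbit.} Let
\[
a(X)=\langle\xi,U(X)\eta\rangle,\qquad \tilde a(X)=\langle\bar\xi,U^c(X)\bar\eta\rangle=\overline{a(jX)}.
\]
By (a) and (b), $a=\ve\bar a$ on $W$. Let $X\in-W$. Since $Z\ge0$, the function $a(\Lambda(-t)\cdot X)$ is bounded and continuous on the strip $0\le\operatorname{Im}t\le\pi$, and holomorphic inside. At $t=s+i\pi$ its argument lies in $W$, so its value is $\ve\tilde a(\Lambda(-s)\cdot X)$. For
\[
\chi(t)=e^{-t^2-i\omega t},\qquad\omega\in\mathbb C,
\]
Cauchy's theorem gives
\[
\int\chi(s)\,a(\Lambda(-s)\cdot X)\,ds=\ve\int\chi(s+i\pi)\,\tilde a(\Lambda(-s)\cdot X)\,ds .
\]
Both sides are Fourier transforms of finite measures on the cone $Z\ge0$. They are therefore continuous boundary values of functions holomorphic for $\operatorname{Im}X>0$. They agree on the open set $-W$, hence everywhere, and the two measures are equal. Restrict these measures to $O$ and compare their continuous densities. For every $x$ we obtain
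\begin{equation}
\int\chi(s)\langle\xi(s,x),\eta(s,x)\rangle ds=\ve\int\chi(s+i\pi)\langle\tilde\xi(s,x),\tilde\eta(s,x)\rangle ds. \label{key}
\end{equation}

\noindent
\emph{Step 2. Reduction to finite dimensions.} This step is needed only if continuous spin occurs. Fix $x$, let $n$ be a generator of $T$, and write $xnx^{-1}=\sum Y_l$ with $Y_l\in\fg_l$. By (\ref{ind}) and (\ref{der}),
\begin{align*}
d\sigma(n)\,\eta(s,x)&=\sum_le^{-ls}\,(Y_l\eta)(s,x),\\
d\tilde\sigma(n)\,\tilde\eta(s,x)&=\sum_le^{-l(s+i\pi)}\,\widetilde{Y_l\eta}(s,x).
\end{align*}
The factor $e^{-lt}$ can be absorbed in $\chi$. By iteration, (\ref{key}) remains true when any polynomial in the generators of $T$ is inserted in both scalar products.

The spectrum of $T$ in $\sigma$ and $\tilde\sigma$ is a finite union of $K$-orbits, hence compact. By Weierstrass' theorem, (\ref{key}) holds for the spectral measures of $T$. It then holds for their continuous densities on each $K$-orbit, at each point $k$.

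From now on fix $k$, and let $\eta(x)$, $\tilde\eta(x)$ denote the values at $k$. They lie in finite-dimensional spaces $\cF$, $\tilde\cF$ with unitary representations $\tau$, $\tilde\tau$ of $H_k$. By induction in stages, they are the wave functions of subrepresentations of the form (\ref{ind}), with $H_k$ in place of $H$. So (\ref{der}), (\ref{key}) and the growth bounds still hold. It suffices to prove that $\tau\cong\tilde\tau$ and $\tau(-1)=\ve$ for every $k$.

\medskip\noindent
\emph{Step 3. Continuation of scalar products.} Let
\[
F(s)=e^{-s^2}\langle\xi(s,x),\eta(s,x)\rangle,\qquad
F_1(s)=\ve e^{-(s+i\pi)^2}\langle\tilde\xi(s,x),\tilde\eta(s,x)\rangle .
\]
These are Schwartz functions depending smoothly on $x$. For real $\omega$, (\ref{key}) says that $\hat F(\omega)=e^{\pi\omega}\hat F_1(\omega)$. Therefore
\[
\Phi_{\xi\eta}(t,x)=\frac{e^{t^2}}{2\pi}\int e^{i\omega t}\hat F(\omega)\,d\omega
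\]
is smooth in $(t,x)$ for $0\le\operatorname{Im}t\le\pi$, and holomorphic in $t$ inside the strip. For real $s$,
\begin{equation}
\Phi_{\xi\eta}(s,x)=\langle\xi(s,x),\eta(s,x)\rangle,\qquad
\Phi_{\xi\eta}(s+i\pi,x)=\ve\langle\tilde\xi(s,x),\tilde\eta(s,x)\rangle. \label{bv}
\end{equation}
Recall that a function holomorphic in a strip or rectangle, and continuous up to the boundary, is zero if it vanishes on a boundary interval.

\medskip\noindent
\emph{Step 4. Equality of dimensions.} For each $x$ the vectors $\eta(x)$, $\eta\in\cD$, span $\cF$. Indeed, let $v$ be orthogonal to them. The map $\psi\mapsto(U(f)\psi)(x)$ is bounded, so by (c), $v$ is orthogonal to $(U(f)\psi)(x)$ for all $\psi$. Take $\psi$ continuous with $\psi(x)=v$, and let $f$ tend to the delta function. This gives $v=0$. In the same way the $\xi(x)$ span $\cF$, and both the $\tilde\eta(x)$ and the $\tilde\xi(x)$ span $\tilde\cF$.

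A determinant $\det\Phi_{\xi_i\eta_j}(t,x)$ vanishes identically on one boundary line of the strip exactly when it does so on the other. By (\ref{bv}), $\cF$ and $\tilde\cF$ have the same dimension $q$. We may assume $q>0$.

\medskip\noindent
\emph{Step 5. Continuation of wave functions.} Fix $x_0$, and choose $\xi_1,\dots,\xi_q$, $\eta_1,\dots,\eta_q$ with $\det\Phi_{\xi_i\eta_j}(0,x_0)\ne0$. The zeros of this determinant in $t$ are countable inside the strip, and form a closed nowhere dense subset of each boundary line. So some segment $[s,s+i\pi]$, with $s$ real, contains no zero. Applying $U(\Lambda(s))$ to the $\xi_i$ and $\eta_j$, we may take $s=0$. The determinant is then non-zero for $x$ near $x_0$ and $t$ in a rectangle $|\operatorname{Re}t|<\delta$, $0\le\operatorname{Im}t\le\pi$. On this set define
\[
c_\eta=(\Phi_{\xi_i\eta_j})^{-1}(\Phi_{\xi_i\eta})\in\mathbb C^q .
\]

For real $t$, let $\Psi(t,x)$ be the matrix with columns $\eta_j(t,x)$. By (\ref{bv}) it is invertible, and
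\begin{equation}
\eta(t,x)=\Psi(t,x)\,c_\eta(t,x)\qquad\text{for all }\eta\in\cD. \label{exp}
\end{equation}
Since $\partial_t\eta_j(t,x)=(b\eta_j)(t,x)$, we get
\[
\partial_t\Psi=\Psi\,(c_{b\eta_1},\dots,c_{b\eta_q}).
\]
The coefficients of this linear equation are smooth on the whole rectangle and holomorphic inside it. Hence $\Psi$ extends to the rectangle, invertible, smooth in $(t,x)$ and holomorphic in $t$ inside. Formula (\ref{exp}) then extends every $\eta(t,x)$.

By (\ref{bv}) and Step 4, the $\tilde\eta_j(x)$ form a basis of $\tilde\cF$, and $c_\eta(i\pi,x)$ is the column of coordinates of $\tilde\eta(x)$ in this basis. Thus
\begin{equation}
\eta(i\pi,x)=M(x)\,\tilde\eta(x), \label{M}
\end{equation}
where $M(x):\tilde\cF\to\cF$ is linear, invertible, smooth in $x$ and independent of $\eta$. Continuation along $[0,i\pi]$ is unique and the $\tilde\eta(x)$ span $\tilde\cF$. So $M$ does not depend on our choices and is defined on all of $G$.

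The same argument, applied to $\overline{\Phi_{\xi\eta}(\bar t,x)}$, continues $\xi(t,x)$ along $[0,-i\pi]$ and gives $\xi(-i\pi,x)=M'(x)\tilde\xi(x)$. The identity $\Phi_{\xi\eta}(t,x)=\langle\xi(\bar t,x),\eta(t,x)\rangle$ extends from real $t$ to $t=i\pi$. Comparison with (\ref{bv}) gives
\begin{equation}
M'(x)^\dagger M(x)=\ve. \label{MM}
\end{equation}

\noindent
\emph{Step 6. The sign.} Continue the first equation in (\ref{der}) to $t=i\pi$, and use the second at $t=0$. The factors $(-1)^l$ cancel, leaving
\[
M\,\partial_Y\tilde\eta=\partial_Y(M\tilde\eta).
\]
So $\partial_YM=0$ for all $Y$, and $M$ is constant on the connected group $G$. Continuing the identity $\eta(t,xh)=\tau(h)^{-1}\eta(t,x)$ now gives $M\tilde\tau(h)=\tau(h)M$ for $h\in H_k$. Hence $\tau\cong\tilde\tau$.

Finally let $\xi=U(r)\eta$. By (\ref{rel}) and (\ref{conj}),
\[
\xi(t,x)=\eta(-t,r^{-1}x),\qquad\tilde\xi(x)=\tilde\eta(rx).
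\]
Since $r^{-1}=-r$, equation (\ref{M}) gives
\[
\xi(-i\pi,x)=M\tilde\eta(-rx)=M\tilde\tau(-1)\tilde\xi(x).
\]
So $M'=M\tilde\tau(-1)$, and (\ref{MM}) becomes $M^\dagger M=\ve\tilde\tau(-1)$. The left side is positive and the right side squares to $1$. Both are therefore equal to $1$. Thus $\tilde\tau(-1)=\ve$, and so $\tau(-1)=\ve$.
\end{proof}

The membrane of Section 2 shows that (a) cannot be weakened to ordinary translations.

\section{Free Branes}

\begin{theorem}\label{t3}
Let $U_0$ be any brane, induced from an irrep $\sigma$ of its little group. Then $U=U_0\oplus U_0^c$ admits statistics $\ve$ if and only if $\ve=\sigma(-1)$. For finite spin, the states are created by a free field with this statistics, localized at points of the generalized space-time.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{t2}. For existence put $\ve=\sigma(-1)=U_0(-1)$. We use the modular localization of Brunetti, Guido and Longo \cite{BGL}. Let $B=U_0(\Lambda(i\pi))$ be the positive self-adjoint operator obtained by continuing the boosts, and put
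\[
\cR=\{(\psi,\overline{B\psi}):\ \psi\in\operatorname{Dom}B\}.
\]

(a) The space $\cR$ is invariant under the $\Lambda(t)$ and under $Spin(d-2)$, because these commute with $\theta$. Let $X\in W$ and $\psi\in\operatorname{Dom}B$. By (\ref{tube}), the vector
\[
U_0(\Lambda(t))U_0(X)\psi=U_0(\Lambda(t)\cdot X)\,U_0(\Lambda(t))\psi
\]
extends boundedly to the strip. Hence $BU_0(X)\psi=U_0(jX)B\psi$, which means that $U(X)\cR\subset\cR$.

(b) Let $\xi=U(r)(\varphi,\overline{B\varphi})$, $\eta=(\psi,\overline{B\psi})$ and $z=\langle U_0(r)\varphi,\psi\rangle$. By (\ref{rel}), $U_0(\theta r\theta)B=\ve B^{-1}U_0(r)$. Therefore $\langle\xi,\eta\rangle=z+\ve\bar z=\ve\langle\eta,\xi\rangle$.

(c) We use Corollary 4.25 of Morinelli and Neeb \cite{MN}, which states the following. Let $G$ be a connected linear reductive group, and let $\operatorname{ad}b$ be diagonalizable with eigenvalues $0,\pm1$. Let $U$ be a unitary representation of $G$ on a separable space, and let $J$ be an antiunitary involution implementing the automorphism $e^{i\pi\operatorname{ad}b}$. Then the space of fixed vectors of $JU(e^{i\pi b})$ has property (c). Our $\cR$ is this space for $J(\psi,\bar\varphi)=(\varphi,\bar\psi)$.

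On the Bose ($\ve=1$) or Fermi ($\ve=-1$) Fock space, the operators $\phi(\eta)=a(\eta)+a^\dagger(\eta)$ satisfy
\[
\phi(\xi)\phi(\eta)-\ve\,\phi(\eta)\phi(\xi)=\langle\xi,\eta\rangle-\ve\langle\eta,\xi\rangle .
\]
By (b) they commute, respectively anticommute, in opposite wedges.

For finite spin, take a finite-dimensional complex representation $R$ of $G$ and a map $p$ onto the space of $\sigma$ with $pR(h)=\sigma(h)p$ for $h\in H$. In the massive case $R$ can be a tensor power of $S$, since $K$ acts faithfully on $S$. In the massless case take a tensor product of copies of $S$ and $\fg$, and let $p$ factor through the projection on the lowest eigenspace of $b$. This projection is $T$-invariant, and every $\sigma$ is obtained because $K$ acts faithfully on $S_-\oplus\fg_{-1}$. For a smooth compactly supported function $f$ with values in the space of $R$, put
\[
\psi_f(x)=pR(x)^{-1}\int e^{i\tr(x\cdot Z_0)X}f(X)\,dX,\qquad f^j(X)=R(\Lambda(i\pi))f(jX).
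\]
The measure on $O$ is $d^{d-1}P/P^0$ times a finite measure on a compact fibre. The matrix $pR(x)^{-1}$ is bounded by a polynomial in $P^0$, as one sees by writing $x$ as a product of a rotation, a boost $\Lambda(s)$ and an element of the stabilizer of $P$. So $\psi_f$ is normalizable.

The vector $\eta_f=(\psi_f,\overline{\psi_{f^j}})$ depends covariantly on $f$. Let $f$ be supported in $W$. The vector $U_0(\Lambda(t))\psi_f$ is given by the same integral, with $R(\Lambda(t))f$ in place of $f$ and $\Lambda(t)\cdot X$ in the exponent. By (\ref{tube}) and integration by parts, this integral decreases rapidly in $P^0$, locally uniformly on the closed strip. Hence $B\psi_f=\psi_{f^j}$ and $\eta_f\in\cR$. So $\phi(\eta_f)$ is a covariant field, local for separations in $G\cdot W$. The complex span of the $\eta_f$ is dense, since replacing $f$ by $if$ separates the two irreducible components.
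\end{proof}

\section{Conclusion: Supermultiplets and Antibranes}

Theorems \ref{t2} and \ref{t3} give the rule asked for in \cite{M}. At finite multiplicity, each brane has exactly one possible statistics, $\sigma(-1)$. The element $-1$ changes the sign of every supercharge, so the rule agrees with the fermionic nature of $Q$ on all orbits. On orbits of type A it can be read off from the little algebra, as for particles. On orbits of types B and C it is carried by a disconnected component of the little group. In particular, the even preon is a boson and the odd preon is a fermion, and the two-dimensional freedom of choice does not arise.

The second statement of Theorem \ref{t2} is a real restriction in M-theory, because there are BPS orbits with $\theta O\theta\ne O$. Conjugation by $\theta$ acts on the $\alpha_i$ as an element of $O(10)$ of determinant $-1$. So the orbit of (\ref{forms}) is self-conjugate only if $Z$ is fixed by some such element. That element must reverse the 2-form dual to $Z^{(8)}$ and the vector dual to $Z^{(9)}$. Take the 2-form regular, and the vector with a non-zero component in each of its five invariant planes. The only candidate is then the product of the reflections along these five components. Choose $Z^{(5)}$ not fixed by it, and $m$ at the BPS bound. A supermultiplet with these charges must be accompanied by a second one, on a different orbit.

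Three matters are not covered. We have not enumerated the non-Abelian little groups at $d=11$; the statistics does not depend on that list. Theorem \ref{t2} does not treat infinite multiplicities, or orbits which occur only inside a continuous spectrum of charges. Finally, locality in the generalized space-time is our hypothesis, and we do not claim to derive it from the dynamics of M-theory.

\end{document}
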